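# A short proof of Gabrielov's rank theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Gabrielov's rank theorem directly in every dimension. We resolve the formal closure of the image and show that convergence of the coordinate functions spreads along the exceptional fibre. Taking traces then produces convergent equations. The analysis consists of Cauchy's inequalities and two applications of the maximum principle.

## 1. Introduction

A complex analytic algebra is a quotient of a ring $\mathbb C\{X_1,\dots,X_n\}$ of convergent power series. Let $\varphi:A\to B$ be a morphism of such algebras, with $B$ a domain, and let $\hat\varphi:\hat A\to\hat B$ be its completion. The *generic rank* $\mathrm r(\varphi)$ is the generic rank of the corresponding analytic map on the smooth part of the germ defined by $B$. The *formal rank* and the *analytic rank* are
$$\mathrm r^F(\varphi)=\dim \hat A/\ker\hat\varphi,\qquad \mathrm r^A(\varphi)=\dim A/\ker\varphi .$$

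**Theorem 1 (Gabrielov).** *If $\mathrm r(\varphi)=\mathrm r^F(\varphi)$, then $\mathrm r^F(\varphi)=\mathrm r^A(\varphi)$. The same holds for morphisms $\mathbb R\{X\}\to\mathbb R\{u\}$.*

### Previous proofs

The theorem is due to Gabrielov [Ga], and Tougeron [To] proposed a second proof. Both are regarded as very difficult.

Belotto da Silva, Curmi and Rond [BCR1] gave a complete proof. They reduce to two variables using a formal Bertini theorem and the Abhyankar–Moh theorem. They then extend convergent factors of a formal polynomial by induction along a sequence of blow-ups. This uses special "projective" rings of series, a Newton–Puiseux–Eisenstein theorem, Artin approximation and the Abhyankar–Jung theorem.

The simplest earlier proof that I know is their later one [BCR2]. It also covers other families of series, which are not considered here; see [BR] for its extension to singular spaces. It retains the reduction to two variables, the extension of factors, Artin approximation and the Abhyankar–Jung theorem.

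### What is new

The proof below uses none of these ingredients, and it has no induction on dimension or on blow-ups.

Let $Y$ be a resolution of the formal closure of the image. Although $Y$ has no given analytic structure, its closed fibre $E$ is a connected complex projective variety. The key observation, Lemma 5, is that along a connected open part $E^\circ$ of $E$, local coordinates on $Y$ can be chosen to be *rational functions of the original coordinates* $x_1,\dots,x_n$. It then makes intrinsic sense to ask whether the $x_i$ converge at a point of $E^\circ$. There are three steps.

1. The rank hypothesis gives one point at which they converge.
2. Their Taylor coefficients are polynomial functions on affine pieces of $E^\circ$, with degrees growing linearly. Hence convergence spreads to all of $E^\circ$.
3. The traces of polynomials in the $x_i$ over a Noether normalization therefore converge.

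The one deep input is resolution of singularities. It is also used in [BCR1], to reduce to smooth $B$. We apply it a second time, to a complete local ring, where it is a purely algebraic statement that says nothing about convergence.

The idea of continuing convergence along exceptional curves by an inequality of Bernstein–Walsh type comes from [Iz1, To, BCR1]. Izumi [Iz2] proved an "everywhere or nowhere" principle for convergence on spaces that are already known to be analytic. Lemmas 2 and 3 are classical, and we include their proofs.

### Results quoted

Besides textbook commutative algebra and algebraic geometry, we use the following.

**(F) Faithful flatness of completion.** If $O$ is a Noetherian local ring and $b\in O$, then $b\hat O\cap O=bO$. In particular, a formal power series that is a quotient of two convergent series is convergent.

**(H) Resolution** [Hi, Main Theorems I and II]. Let $R$ be a complete Noetherian local domain containing $\mathbb C$. Let $0\ne\Delta\in R$ be such that $R[1/\Delta]$ is regular, and let $\mathfrak a_1,\mathfrak a_2$ be ideals containing powers of $\Delta$. Then there is an ideal $I$, containing a power of $\Delta$, whose blow-up $Y\to\operatorname{Spec}R$ has these properties: $Y$ is regular, both $\mathfrak a_i\mathcal O_Y$ are invertible, and the zero set of $\Delta$ in $Y$ is a simple normal crossings divisor.

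To obtain this form, blow up $\mathfrak a_1\mathfrak a_2$ and then resolve. All centres lie over $\{\Delta=0\}$, and a composite of such blow-ups is a single such blow-up [Te, Lemma 2.1.4]. In §5 we also use resolution of a complex analytic germ.

**(Z) Zariski's theorems** [EGA, §§4.3–4.4]. An integral scheme proper over a complete Noetherian local ring has connected closed fibre. A proper morphism of Noetherian schemes with finite fibre over a point is finite over a neighbourhood of that point.

**(C) Curves** [Mu, §6]. Two distinct closed points of an irreducible complex variety lie on an irreducible curve in that variety.

## 2. Two applications of the maximum principle

**Lemma 2** (cf. [Ga, EH]). *Let $h:(\mathbb C^m,0)\to(\mathbb C^r,0)$ be holomorphic of generic rank $r$. If $G\in\mathbb C[[z_1,\dots,z_r]]$ and $H=G\circ h$ converges, then $G$ converges.*

*Proof.* Append $m-r$ suitable source coordinates to $h$, and regard $G$ as a series in $m$ variables. We may thus assume that $m=r$ and that the Jacobian determinant $J$ of $h$ is not identically zero. Fix a ball about $0$ on which $h$ and $H$ are holomorphic. In it choose a disc $\mathbb D=\{\tau c:|\tau|\le1\}$ on which $J$ has no zero except possibly $0$.

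Let $V_i$ be the meromorphic vector fields with $V_ih_j=\delta_{ij}$. Each $JV_i$ is holomorphic. The chain rule gives
$$V^\alpha H=(\partial^\alpha G)\circ h\qquad(\alpha\in\mathbb N^r).$$
The left side is meromorphic on $\mathbb D$, with $0$ as its only possible pole. The right side is a formal power series, so there is no pole, and the value at $0$ is $\partial^\alpha G(0)$.

Near each point of the boundary circle, $h$ is invertible and $V^\alpha H=(\partial^\alpha(H\circ h^{-1}))\circ h$. Cauchy's inequalities and compactness give $|V^\alpha H|\le\alpha!\,C^{|\alpha|+1}$ on that circle. By the maximum principle, $|\partial^\alpha G(0)|\le\alpha!\,C^{|\alpha|+1}$. ∎

**Lemma 3** (cf. [Iz1, To, BCR1]). *Let $f=(f_1,\dots,f_l)$ be regular functions on a smooth irreducible affine curve $\Gamma$. Let $b\in\Gamma$, and let $W\subset\Gamma$ be nonempty and open in the classical topology. There is a constant $C$ such that, for every $d$ and every polynomial $P$ of degree at most $d$,*
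$$|P(f(b))|\le C^d\sup_W|P(f)|.$$

*Proof.* Let $\bar\Gamma$ be the smooth compactification of $\Gamma$. Choose a closed disc $\mathbb D\subset W$ that misses $b$, with centre $a$. The curve $\bar\Gamma\setminus\{a\}$ is affine. So it has a regular function $h$ with $h(b)=1$ that vanishes on the finite set $\bar\Gamma\setminus\Gamma$ to such high order that all $hf_i$ are regular there.

Then $h^dP(f)$ is holomorphic on $\bar\Gamma\setminus\{a\}$. The maximum principle on the complement of $\mathbb D$ gives the inequality with $C=\max_{\partial\mathbb D}|h|$. ∎

## 3. The resolved formal image

Throughout §§3–4, let $\varphi:\mathbb C\{X_1,\dots,X_n\}\to\mathbb C\{u_1,\dots,u_m\}$ be a morphism. Put
$$R=\mathbb C[[X]]/\ker\hat\varphi,\qquad K=\operatorname{Frac}R,\qquad r=\dim R,$$
and assume $r\ge1$. We regard $\hat\varphi$ as an injection $R\to\mathbb C[[u]]$. Let $\mathfrak m$ be the maximal ideal of $R$, let $x_i\in R$ be the class of $X_i$, and let
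$$k=\mathbb C(x_1,\dots,x_n)\subset K$$
be the subfield generated by the $x_i$.

By formal Noether normalization, after a linear change of the $X_i$, the ring $R$ is finite over a power series subring $S=\mathbb C[[x_1,\dots,x_r]]$. Write $\operatorname{Tr}$ for the trace of $K$ over $\operatorname{Frac}S$. Since $S$ is normal, $\operatorname{Tr}(R)\subset S$. Theorem 1 will follow from the next statement.

**Proposition 4.** *If $\mathrm r(\varphi)=r$, then $\operatorname{Tr}(g)$ converges for every $g\in\mathbb C[x_1,\dots,x_n]$.*

The partial derivatives $\partial_1,\dots,\partial_r$ of $S$ extend uniquely to derivations of $K$. Let $\theta:R\to\mathbb C[[\zeta]]$ be any injective local $\mathbb C$-algebra homomorphism, extended to fraction fields. Then
$$\frac{\partial\,\theta(g)}{\partial\zeta_i}=\sum_{j=1}^r\frac{\partial\,\theta(x_j)}{\partial\zeta_i}\;\theta(\partial_jg)\qquad(g\in K).\tag{1}$$
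Indeed, both sides are derivations in $g$, they agree on $S$, and $K/\operatorname{Frac}S$ is finite and separable. Taking $\theta=\hat\varphi$ and $g=x_1,\dots,x_n$ gives the familiar inequality $\mathrm r(\varphi)\le \mathrm r^F(\varphi)$.

### The model

The regular locus of a complete local domain is open and nonempty. Choose $0\neq\Delta\in\mathfrak m$ with $R[1/\Delta]$ regular, and an integer $L>\operatorname{ord}\hat\varphi(\Delta)$. Apply (H) with
$$\mathfrak a_1=(x_1,\dots,x_r)R,\qquad \mathfrak a_2=\Delta R+\mathfrak m^L .$$
We obtain an ideal $I$ and its blow-up $Y$, which has function field $K$.

Let $Z\subset Y$ be the zero set of $\Delta$, and let $E\subset Z$ be the reduced closed fibre. As $E$ is the zero set of the invertible ideal $\mathfrak a_1\mathcal O_Y$, it is a union of components $E_i$ of $Z$. These are smooth complex projective varieties of dimension $r-1$. At a closed point $p\in E$, the ring $\mathcal O_p=\mathcal O_{Y,p}$ is regular of dimension $r$, with residue field $\mathbb C$.

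Let $Z'$ be the union of the other components of $Z$. Let $E^\circ$ be the set of closed points of $E\setminus Z'$, with the Zariski topology.

**The space $E^\circ$ is connected.** Indeed, $E$ is connected by (Z), and each $E_i\setminus Z'$ is irreducible and nonempty. Since $Z$ has simple normal crossings, no nonempty intersection $E_i\cap E_j$ is contained in $Z'$.

**Lemma 5.** *Let $p\in E^\circ$. Every $g\in\mathcal O_p$ is congruent modulo $\mathfrak m^2\mathcal O_p$ to an element of $k\cap\mathcal O_p$. Consequently, $\mathcal O_p$ has a regular system of parameters in $k$, and each $E_i$ through $p$ has a local equation in $k$.*

*Proof.* The point $p$ lies in a chart $\operatorname{Spec}R[I/b]$ with $b\in I$. So $g=a/c$, where $a,c\in R$ and $c$ is a power of $b$ times a unit of $\mathcal O_p$.

The ideal $b\mathcal O_p=I\mathcal O_p$ contains a power of $\Delta$. Since $Z=E$ near $p$, it also contains a power of $\mathfrak m$. Hence $\mathfrak m^N\subset c\,\mathfrak m^2\mathcal O_p$ for some $N$.

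Choose polynomials $a',c'$ in $x_1,\dots,x_n$ that are congruent to $a,c$ modulo $\mathfrak m^N$. Then $a'/c\equiv g$ and $c'/c\equiv1$ modulo $\mathfrak m^2\mathcal O_p$. Thus $a'/c'$ is the required element.

Such a change preserves regular systems of parameters. If $y$ is a local equation of $E_i$, then $\mathfrak m^2\mathcal O_p\subset y^2\mathcal O_p$, so the change multiplies $y$ by a unit. ∎

### Convergent points

Call $p\in E^\circ$ **convergent** if there is a $\mathbb C$-algebra isomorphism $\hat{\mathcal O}_p\cong\mathbb C[[\zeta_1,\dots,\zeta_r]]$ under which $x_1,\dots,x_n$ all become convergent series. Such a point has the following property.

> $(*)$ If $z_1,\dots,z_r\in k$ is any regular system of parameters at $p$, then every element of $k\cap\mathcal O_p$ is a convergent series in $z$.

Indeed, by (F), every element of $k\cap\mathcal O_p$ is a convergent series in $\zeta$. This applies in particular to the $z_i$. By the inverse function theorem, $\zeta$ is then convergent in $z$.

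## 4. Proof of Proposition 4

### Step 1. There is a convergent point

This is the only step that uses the hypothesis $\mathrm r(\varphi)=r$.

Choose $b\in I$ such that $\hat\varphi(b)$ has the least possible order $d$. After a linear change of $u$, the monomial $u_1^d$ occurs in $\hat\varphi(b)$. Compose $\hat\varphi$ with the substitution
$$u_1=v_1,\qquad u_j=v_1v_j\quad(j>1).$$
This gives an injection $\psi:R\to\mathbb C[[v]]$. The series $\psi(x_i)$ converge and still have generic rank $r$. For $g\in R$, the $v_1$-adic order of $\psi(g)$ is $\operatorname{ord}\hat\varphi(g)$.

Now $\psi(b)$ is $v_1^d$ times a unit, so it divides every element of $\psi(I)$. Thus $\psi$ extends to $R[I/b]$. The inverse image of the maximal ideal of $\mathbb C[[v]]$ is a closed point $p\in E$, and we obtain an injective local homomorphism $\psi:\mathcal O_p\to\mathbb C[[v]]$.

The ideal $\mathfrak a_2\mathcal O_p$ is principal, so it is generated either by $\Delta$ or by an element of $\mathfrak m^L$. In the second case $v_1^L$ would divide $\psi(\Delta)$, contrary to the choice of $L$. Hence $\mathfrak m^L\subset\Delta\mathcal O_p$. So $Z=E$ near $p$, that is, $p\in E^\circ$.

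By Lemma 5, choose regular parameters $z_1,\dots,z_r\in k$ at $p$. Write $x_i=G_i(z)$ in $\hat{\mathcal O}_p=\mathbb C[[z]]$. The series $h_j=\psi(z_j)$ converge by (F), and
$$\psi(x_i)=G_i\circ h\qquad(1\le i\le n).$$
The left sides have generic rank $r$, so $h$ has generic rank $r$ by the chain rule. By Lemma 2, all the $G_i$ converge. Thus $p$ is convergent.

### Step 2. Every point of $E^\circ$ is convergent

Fix any $p\in E^\circ$. We find a Zariski neighbourhood of $p$ in $E^\circ$ in which either every point is convergent or none is. This suffices, by Step 1 and the connectedness of $E^\circ$.

**Derivations.** Choose regular parameters $z_1,\dots,z_r\in k$ at $p$. Apply (1) to the inclusion $R\subset\hat{\mathcal O}_p=\mathbb C[[z]]$. Taking $g=z_1,\dots,z_r$ shows that the matrix $(\partial x_j/\partial z_i)_{i,j\le r}$ is the inverse of $(\partial_jz_l)_{j,l}$, so its entries lie in $K$.

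By (1) again, $\partial/\partial z_i$ restricts to a derivation $D_i$ of $K$. It is the unique $K$-linear combination of $\partial_1,\dots,\partial_r$ with $D_iz_l=\delta_{il}$. It preserves $K\cap\hat{\mathcal O}_p$, which equals $\mathcal O_p$ by (F).

Take an affine neighbourhood $U=\operatorname{Spec}T$ of $p$ that misses $Z'$ and on which the $z_i$ are regular. The $S$-algebra $T$ is finitely generated. Invert one element that is nonzero at $p$, so as to clear the denominators of the $D_ix_j$ and of the derivatives of the generators. Since $D_is=\sum_{j\le r}(D_ix_j)\,\partial_js$ for $s\in S$, we then have $D_iT\subset T$. This property survives further localization. We may therefore also assume that every irreducible component of $E\cap U$ contains $p$.

Let $q\in E\cap U$ be a closed point. The relations $D_iz_l=\delta_{il}$ show that the elements $z_l-z_l(q)$ are independent in the cotangent space at $q$. So they form a regular system of parameters there. By the uniqueness above, the associated derivations are again the $D_i$. The Taylor coefficients of $x_j$ at $q$ are therefore the values at $q$ of the functions
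$$F_{j,\alpha}=\frac{D^\alpha x_j}{\alpha!}\Big|_{E\cap U}.$$
By $(*)$,
$$q\text{ is convergent}\iff\exists\,C\ \ \forall j,\alpha:\quad|F_{j,\alpha}(q)|\le C^{|\alpha|+1}.\tag{2}$$

**Degrees.** Write $T=S[f_1,\dots,f_l]$. Choose $c$ such that all the elements $x_j$, $D_ix_j$ and $D_if_j$ are polynomials of degree at most $c$ in $f$, with coefficients in $S$. By the Leibniz rule, each $D_i$ raises degree by at most $c$. Elements of $S$ are constant on $E$. Hence
$$F_{j,\alpha}\text{ is a complex polynomial in }f|_{E\cap U}\text{ of degree at most }c(|\alpha|+1).\tag{3}$$

**Propagation.** Let $q\neq q'$ be closed points of the same irreducible component of $E\cap U$, and suppose that $q$ is convergent. By (C) and normalization, there is a morphism $\gamma:\Gamma\to E\cap U$ from a smooth irreducible affine curve, with points $a,b$ such that $\gamma(a)=q$ and $\gamma(b)=q'$.

Put $\zeta=z-z(q)$, and write $x_j=G_j(\zeta)$ at $q$, with $G_j$ convergent. The expansion of $D^\alpha x_j$ at $q$ is $\partial^\alpha G_j$. Applying the completed local homomorphism $\hat{\mathcal O}_q\to\hat{\mathcal O}_{\Gamma,a}$ gives
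$$F_{j,\alpha}\circ\gamma=\frac{\partial^\alpha G_j}{\alpha!}\circ\zeta\circ\gamma$$
as Taylor series at $a$.

Choose a disc $W$ about $a$ whose image under $\zeta\circ\gamma$ is relatively compact in a polydisc on which all the $G_j$ converge. For every $\alpha$, both sides are holomorphic on $W$, so they agree on $W$. Cauchy's inequalities give
$$\sup_W|F_{j,\alpha}\circ\gamma|\le C_1^{|\alpha|+1}.$$
By (3) and Lemma 3, $|F_{j,\alpha}(q')|\le C_2^{|\alpha|+1}$. So $q'$ is convergent by (2).

All components of $E\cap U$ contain $p$. Hence, if one closed point of $E\cap U$ is convergent, then all are.

### Step 3. Traces converge

Let $M$ be the blow-up of the closed point of $\operatorname{Spec}S$, with exceptional divisor $\mathbb P^{r-1}$. Since $\mathfrak a_1\mathcal O_Y$ is invertible, there is a proper morphism $\rho:Y\to M$ over $S$, and $\rho^{-1}(\mathbb P^{r-1})=E$ as sets.

Each $E_i$ has dimension $r-1$, while the points of $E$ lying on two components of $Z$ form a subset of smaller dimension. By generic smoothness, a general closed point $q\in\mathbb P^{r-1}$ therefore has the following properties:

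- The fibre $\rho^{-1}(q)$ is finite.
- Each point $p$ of the fibre lies on only one component $E_i$ of $Z$. In particular, $p\in E^\circ$.
- The map $E_i\to\mathbb P^{r-1}$ is étale at $p$.

After a linear change of $x_1,\dots,x_r$, the functions $t=x_1$ and $w_j=x_j/x_1$, for $2\le j\le r$, are regular parameters of $M$ at $q$.

Let $p\in\rho^{-1}(q)$. By Lemma 5, choose a local equation $y\in k$ of $E$ at $p$. Then $(y,w)$ is a regular system of parameters at $p$ that lies in $k$. Since $t$ generates $\mathfrak a_1\mathcal O_p$, we have $t=y^{e_p}\varepsilon$, where $e_p\ge1$ and $\varepsilon\in k$ is a unit of $\mathcal O_p$.

Let $g\in\mathbb C[x_1,\dots,x_n]$. By Step 2 and $(*)$, both $\varepsilon$ and $g$ are convergent series in $(y,w)$. The convergent change of coordinates $s=y\,\varepsilon^{1/e_p}$ gives
$$\hat{\mathcal O}_p=\mathbb C[[s,w]],\qquad t=s^{e_p},\qquad g=G_p(s,w)\in\mathbb C\{s,w\}.$$

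By (Z), $Y\times_M\operatorname{Spec}\mathcal O_{M,q}=\operatorname{Spec}N$ for a finite $\mathcal O_{M,q}$-algebra $N$. This algebra is a domain with fraction field $K$, and its completion splits:
$$N\otimes_{\mathcal O_{M,q}}\mathbb C[[t,w]]=\prod_{p\in\rho^{-1}(q)}\hat{\mathcal O}_p .$$
Tensor this with the fraction field $\Lambda$ of $\mathbb C[[t,w]]$. The left side becomes $K\otimes_{\operatorname{Frac}S}\Lambda$. The factor at $p$ becomes $\Lambda[s]/(s^{e_p}-t)$. Since trace commutes with extension of scalars,
$$(\operatorname{Tr}g)(t,tw)=\sum_{p\in\rho^{-1}(q)}\ \sum_{\omega^{e_p}=1}G_p(\omega\,t^{1/e_p},w).$$
Each inner sum is a convergent power series in $(t,w)$. The map $(t,w)\mapsto(t,tw)$ has generic rank $r$, so $\operatorname{Tr}g$ converges by Lemma 2. This proves Proposition 4. ∎

## 5. Proof of Theorem 1

We always have $\mathrm r^F\le \mathrm r^A$, because $(\ker\varphi)\hat A\subset\ker\hat\varphi$ and completion preserves dimension. Suppose that $\mathrm r(\varphi)=\mathrm r^F(\varphi)=r$. We must show that $\mathrm r^A(\varphi)\le r$.

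**Power series rings.** Let $A=\mathbb C\{X\}$ and $B=\mathbb C\{u\}$. If $r=0$, then all $\varphi(X_i)$ vanish and the claim is clear. Otherwise use the notation of §3.

For $i>r$, let $P_i$ be the characteristic polynomial of multiplication by $x_i$ on $K$ over $\operatorname{Frac}S$. By Newton's identities, its coefficients are polynomials in the traces $\operatorname{Tr}(x_i^j)$. They converge by Proposition 4. Since $P_i(x_i)=0$,
$$P_i(X_1,\dots,X_r;X_i)\in\mathbb C\{X\}\cap\ker\hat\varphi=\ker\varphi .$$
Each $P_i$ is monic in $X_i$, so $\mathbb C\{X\}/(\ker\varphi+(X_1,\dots,X_r))$ is Artinian. Hence $\dim\mathbb C\{X\}/\ker\varphi\le r$.

**The general complex case.** Resolve the irreducible germ defined by $B$, and choose a point above its base point. This gives a morphism $\sigma:B\to\mathbb C\{u\}$ whose associated map is a local isomorphism on a dense open set. Since the germ is irreducible, $\sigma$ is injective and composition with it preserves generic rank.

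Choose a surjection $\mathbb C\{X\}\to A$, and let $\varphi'$ be the composite
$$\mathbb C\{X\}\to A\xrightarrow{\ \varphi\ }B\xrightarrow{\ \sigma\ }\mathbb C\{u\}.$$
Then $\mathrm r(\varphi')=r$ and $\mathrm r^A(\varphi')=\mathrm r^A(\varphi)$. Moreover $\ker\hat\varphi'$ contains the inverse image of $\ker\hat\varphi$, so
$$r=\mathrm r(\varphi')\le \mathrm r^F(\varphi')\le \mathrm r^F(\varphi)=r .$$
The first case applies to $\varphi'$ and gives $\mathrm r^A(\varphi)=r$.

**The real case.** Complexifying a morphism $\mathbb R\{X\}\to\mathbb R\{u\}$ leaves its Jacobian matrix unchanged and tensors both kernels with $\mathbb C$. It therefore preserves all three ranks, and the complex case applies. ∎
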